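\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sy}{\mathrm S}
\newcommand{\dd}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\oS}{\overline S}
\newcommand{\ie}[1]{{}^{e}\!#1}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ad}{ad}

\begin{document}

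\title{Nilpotent pencils and the symmetric invariants of centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a nilpotent element $e$ of a simple Lie algebra $\g$ in characteristic zero. Assume that some basic invariants of $\g$ have algebraically independent initial components on the Slodowy slice at $e$. A theorem of Charbonnel and Moreau states that these components form a regular sequence, that $\Sy(\g^e)^{\g^e}$ is a polynomial algebra, and that $\Sy(\g^e)$ is free over it. We give a short proof of the whole statement. The regular sequence comes from a dimension count: pencils of nilpotent elements form isotropic subvarieties in products of three nilpotent orbits. Polynomiality and freeness come from an averaging argument and Kawamata--Viehweg vanishing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
The base field $\kk$ is algebraically closed and has characteristic zero. We fix a simple Lie algebra $\g$, with rank $\ell$, adjoint group $G$ and Killing form $\langle\,,\rangle$. The centralizer of $x\in\g$ is written $\g^x$, and $\Sy(\g^x)$ is its symmetric algebra. The subject of this paper originates in a problem of Premet.

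\begin{question}
For which nilpotent elements $e$ of $\g$ is $\Sy(\g^e)^{\g^e}$ a polynomial algebra in $\ell$ variables?
\end{question}

Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ and set $r:=\dim\g^e$. The Killing form gives identifications $\Sy(\g)=\kk[\g]$ and $\Sy(\g^e)=\kk[\g^f]$. For $q\in\Sy(\g)^\g$, let $\ie q\in\Sy(\g^e)$ be the homogeneous component of lowest degree of the function $y\mapsto q(e+y)$ on $\g^f$.

\subsection{Earlier results}
Let $q_1,\dots,q_\ell$ be homogeneous generators of $\Sy(\g)^\g$. Panyushev, Premet and Yakimova \cite{PPY} showed that $\ie q_1,\dots,\ie q_\ell$ generate $\Sy(\g^e)^{\g^e}$ under two hypotheses: they are algebraically independent, and the nonregular linear forms on $\g^e$ form a set of codimension at least $2$. This covers types {\bf A} and {\bf C}. In type {\bf A} they also proved that the $\ie q_i$ form a regular sequence, and Yakimova \cite{Y2} did the same for certain orbits in the other classical types. Polynomiality can fail, as it does for the minimal orbit in type ${\bf E}_8$ \cite{Y1}.

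Charbonnel and Moreau studied what remains true without the second hypothesis.

\begin{defi}[\cite{CM3}]
The element $e$ is \emph{good} if $\Sy(\g^e)^{\g^e}$ contains $\ell$ homogeneous elements whose nullvariety in $(\g^e)^*$ has codimension $\ell$.
\end{defi}

\begin{theorem}[{\cite[Theorem 1.5]{CM3}}]\label{main}
Assume that $\Sy(\g)^\g$ has homogeneous generators $q_1,\dots,q_\ell$ for which $\ie q_1,\dots,\ie q_\ell$ are algebraically independent. Then:

{\rm (i)} the sequence $(\ie q_1,\dots,\ie q_\ell)$ is regular in $\Sy(\g^e)$, and $e$ is good;

{\rm (ii)} $\Sy(\g^e)^{\g^e}$ is a polynomial algebra in $\ell$ variables, over which $\Sy(\g^e)$ is a free module.
\end{theorem}

A converse is given in \cite{CM4}. Part (ii) is not a formal consequence of (i), because the $\ie q_i$ need not generate the invariant algebra.

In \cite{CM3}, part (i) is obtained through a series of flatness statements for $\Sy(\g^e)[[t]]$ with its Slodowy grading. Part (ii) rests on a long study of algebraic extensions over a desingularization, on the equality $\operatorname{ind}\g^e=\ell$, whose proof \cite{CM2} is partly by computer, and on a result of \cite{JS} about semi-invariants. The algebraic statement behind (ii) is closely related to the Russian conjecture on equidimensional representations. It can now also be approached through the theorem of Liu \cite{Liu} and Xu \cite{Xu} on finite images of smooth varieties, both proofs of which pass to positive characteristic. We know of no other proof of (i) for arbitrary $\g$.

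\subsection{Results of the paper}
We deduce Theorem \ref{main} from two independent statements, both proved here in full. The first needs no hypothesis on $e$ or on the generators.

\begin{theorem}\label{codim}
Let $q_1,\dots,q_\ell$ be any homogeneous generators of $\Sy(\g)^\g$, and set $\delta_i:=\deg\ie q_i$. The nullvariety of $\ie q_1,\dots,\ie q_\ell$ in $\g^f$ has codimension at least
$$\ell+(\delta_1+\dots+\delta_\ell)-\tfrac12(r+\ell).$$
\end{theorem}

The second is a version of the theorem of \cite[\S2.4]{CM3}.

\begin{theorem}\label{closure}
Let $S$ be a polynomial algebra over $\kk$ in $r$ variables of degree $1$. Let $p_1,\dots,p_\ell\in S$ be homogeneous of positive degree, with nullvariety of codimension $\ell$, and let $B$ be the integral closure of $A:=\kk[p_1,\dots,p_\ell]$ in $S$. Then $B$ is a polynomial algebra in $\ell$ variables, $S$ is a free $B$-module, and $B$ contains every element of $S$ that is algebraic over $A$.
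\end{theorem}

Besides textbook algebra and geometry, we use the following classical results.
\begin{itemize}
\item[(K)] (Chevalley, Kostant \cite{Ko}.) The degrees $d_i$ of the $q_i$ add up to $\frac12(\dim\g+\ell)$. The nullvariety of the $q_i$ is the nilpotent cone $\cN$, which has codimension $\ell$ and consists of finitely many orbits. The nonregular elements of $\g$ form a set of codimension at least $2$, and for regular $x$ the differentials $\dd_xq_i$ form a basis of $\g^x$.
\item[(R)] (Equivariant resolution \cite[Chapter 3]{Kol}.) A projective variety with an action of a finite group has an equivariant projective resolution of singularities.
\item[(V)] (Kawamata--Viehweg vanishing \cite[Theorem 4.3.1]{Laz}.) If $\cL$ is a nef and big line bundle on a smooth projective variety $W$, then $H^i(W,\cL^{-1})=0$ for $i<\dim W$.
\end{itemize}
The Slodowy grading, the results of \cite{CM2,JS} and reduction modulo $p$ are not needed.

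\subsection{Outline and sources of the proofs}
For Theorem \ref{codim}, we consider all the coefficients of the polynomials $t\mapsto q_i(e+tx)$, of which the $\ie q_i(x)$ are the lowest. Together they define the variety of those $x$ for which the pencil spanned by $e$ and $x$ is nilpotent. A symplectic argument bounds the dimension of this variety. Dropping the extra equations gives the theorem.

A nilpotent pencil can be viewed as a nilpotent Higgs field on $\PP^1$ with three simple poles. Our symplectic argument is an elementary variant of the isotropy of the global nilpotent cone, first proved by Laumon \cite{Lau}. The use of a Borel reduction follows Ginzburg \cite{Gi}; see \cite{BaKV} for Higgs fields with poles. The variety of all nilpotent pencils is the nilpotent bicone of \cite{CM1}, which Moreau \cite{Mo} used to produce regular sequences attached to regular elements of $\g$. Related flatness results for jets of the adjoint quotient are in \cite[Appendix]{Mu} and \cite{BoKV}.

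For Theorem \ref{closure}, we show that an averaging operator acts both as the identity and as zero on the lowest component of $\Tor_1^B(\kk,S)$. This scheme goes back to Serre's proof of the Chevalley--Shephard--Todd theorem \cite{Se}, and it is also the core of Liu's argument \cite[Lemma 2.2]{Liu}. The obstacle is that the Galois cover on which one averages need not be Cohen--Macaulay. Liu overcomes it with absolute integral closures in characteristic $p$, and returns to characteristic zero by ultraproducts. In our graded situation, a \v Cech complex on a resolution of the cover is enough. The idea of using such a complex in place of a Cohen--Macaulay module is due to Roberts \cite{Ro}.

\subsection{}
Section \ref{s2} contains the proof of Theorem \ref{closure} and involves no Lie theory. Section \ref{s3} treats nilpotent pencils. Theorems \ref{codim} and \ref{main} are proved in Section \ref{s4}. Section \ref{s5}, which the proofs do not use, gives a by-product and an example.

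\section{A result of commutative algebra}\label{s2}

The goal of this section is Theorem \ref{closure}. The component of degree $m$ of a graded module $M$ is written $M_m$.

Let $R$ be a finitely generated $\mathbb N$-graded algebra with $R_0=\kk$, and let $M$ be a graded $R$-module whose degrees are bounded below. It has a minimal graded free resolution $F$, with terms $R\otimes_\kk\Tor_j^R(\kk,M)$, and the entries of the differentials have positive degree. Hence $M$ is free if $\Tor_1^R(\kk,M)=0$, and for any integer $d$,
\begin{equation}\label{minimal}
\Tor_1^R(\kk,M)_{<d}=0\quad\Longrightarrow\quad\Tor_j^R(\kk,M)_{\leqslant d}=0\ \text{ for all } j\geqslant2.
\end{equation}
For a bounded cochain complex $\mathcal D$ of graded $R$-modules and $i\in\mathbb Z$, we write $\Tor_i^R(M,\mathcal D):=H^{-i}(F\otimes_R\mathcal D)$, with $F$ placed in nonpositive cohomological degrees.

\subsection{}\label{s21}
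Let $W$ be a smooth irreducible projective variety of dimension $r-1$ with a line bundle $\cL$, and set
$$D:=\bigoplus_{m\geqslant0}H^0(W,\cL^m).$$
Suppose that $x_1,\dots,x_r\in D_1$ are algebraically independent and have no common zero on $W$. Set $P:=\kk[x_1,\dots,x_r]$. Then $\cL$ is the pullback of $\cO(1)$ by a surjective morphism $W\to\PP^{r-1}$, so it is nef and big. By (V),
\begin{equation}\label{vanishing}
H^i(W,\cL^m)=0\qquad\text{for } m<0 \text{ and } i\neq r-1.
\end{equation}

Fix a finite affine open cover of $W$. Let $\check C(\cL^m)$ be the alternating \v Cech complex of $\cL^m$, and set
$$\cC:=\bigoplus_{m\geqslant0}\check C(\cL^m).$$
This is a bounded complex of graded $D$-modules with $H^0(\cC)=D$. In particular $P$ is a subcomplex of $\cC$, in cohomological degree $0$.

\begin{lemma}\label{koszul}
Let $M$ be a graded $P$-module with $M_{<a}=0$. Then $\Tor_i^P(M,\cC/P)_m=0$ in each of the following cases:
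$$\text{\rm (1) } m<a;\qquad\text{\rm (2) } m=a\text{ and } i=0;\qquad\text{\rm (3) } i>0.$$
\end{lemma}

\begin{proof}
Case (1) holds because $\cC/P$ has no component of negative degree. So in degree $m$ we may replace $M$ by $M/M_{>m}$. This module has a finite filtration whose quotients are sums of copies of $\kk$ placed in degrees at least $a$. By the long exact sequence, it suffices to treat $M=\kk$ and $a=0$. We resolve $\kk$ by the Koszul complex of $x_1,\dots,x_r$.

In degree $m=0$, the complex computing $\Tor^P(\kk,\cC/P)$ is $\check C(\cO_W)/\kk$. It has no cohomology in degrees $\leqslant0$, since $H^0(W,\cO_W)=\kk$. This gives (2), and (3) for $m=0$. As $\Tor^P(\kk,P)$ is concentrated in degree $m=0$, it remains to show that $\Tor_i^P(\kk,\cC)=0$ for $i>0$.

Set $\cC':=\bigoplus_{m\in\mathbb Z}\check C(\cL^m)$. Its terms are finite sums of rings $\bigoplus_{m\in\mathbb Z}H^0(U,\cL^m)$ with $U$ affine. In each of these rings $x_1,\dots,x_r$ generate the unit ideal, so $\Tor_i^P(\kk,\cC')=0$ for all $i$. By \eqref{vanishing}, the only cohomology module of $\cC'/\cC$ is $H:=H^{r-1}(\cC'/\cC)$. Therefore
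$$\Tor_i^P(\kk,\cC)\simeq\Tor_{i+1}^P(\kk,\cC'/\cC)\simeq\Tor_{i+r}^P(\kk,H).$$
The last group vanishes for $i>0$, because the Koszul complex has length $r$.
\end{proof}

Let $B$ be a finitely generated graded subalgebra of $P$, and write $T(-):=\Tor_1^B(\kk,-)$.

\begin{coro}\label{lowest}
If $T(P)_{<d}=0$, then the natural map $T(P)_d\to T(\cC)_d$ is bijective.
\end{coro}

\begin{proof}
By the long exact sequence, it is enough to show that $\Tor_n^B(\kk,\cC/P)_d=0$ for $n\geqslant1$. Consider the change of rings spectral sequence
$$E^2_{ij}=\Tor_i^P\bigl(\Tor_j^B(\kk,P),\cC/P\bigr)_d\ \Longrightarrow\ \Tor_{i+j}^B(\kk,\cC/P)_d.$$
It converges since $i$ ranges over a bounded interval. Let $i+j\geqslant1$. If $j\geqslant2$, then $E^2_{ij}=0$ by \eqref{minimal} and case (1) of Lemma \ref{koszul}. If $(i,j)=(0,1)$, case (2) applies with $a=d$. Otherwise $i>0$, and case (3) applies.
\end{proof}

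\subsection{}
We now take $S$, $A$ and $B$ as in Theorem \ref{closure}. The fraction field of a domain $R$ is written $K(R)$.

Choose linear forms $v_1,\dots,v_{r-\ell}$ such that $0$ is the only common zero of the $p_i$ and the $v_j$. Then $S$ is finite over $A[v_1,\dots,v_{r-\ell}]$, so the $p_i$ and the $v_j$ together are algebraically independent.

The algebraic closure of $K(A)$ in $K(S)$ is a finite extension of $K(A)$. Since $S$ is normal, $B$ is the integral closure of $A$ in this extension. Thus $B$ is normal, finite over $A$ and of dimension $\ell$, and $K(B)$ is algebraically closed in $K(S)$. Moreover $B$ is graded, being stable under homotheties.

Set
$$\oS:=S/(v_1,\dots,v_{r-\ell}).$$
This is a polynomial algebra in $\ell$ variables, and it is finite over $B$. The map $B\to\oS$ is injective, as $B$ is a domain of dimension $\ell$.

Let $C$ be the quotient of $S\otimes_B\oS$ by its $S$-torsion. It is a graded algebra generated in degree~$1$. Let $S'\subset C$ be the subalgebra generated by $1\otimes\oS$ and the elements $v_j\otimes1$.

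\begin{lemma}\label{two}
{\rm (i)} The algebra $C$ is a domain containing $S$ and $\oS$. The trace of the extension $K(C)/K(S)$ maps $\oS$ into $B$.

{\rm (ii)} The algebra $C$ is finite over $S$ and over $S'$. Moreover $S'=\oS\otimes_\kk\kk[v_1,\dots,v_{r-\ell}]$ is a polynomial algebra in $r$ variables of degree $1$.
\end{lemma}

\begin{proof}
(i) By definition, $C$ is the image of $S\otimes_B\oS$ in
$$K(S)\otimes_B\oS=K(S)\otimes_{K(B)}K(\oS).$$
This ring is a field. Indeed, the minimal polynomial of a primitive element of $K(\oS)/K(B)$ stays irreducible over $K(S)$, because the coefficients of any monic factor are algebraic over $K(B)$. So this field is $K(C)$, and its trace over $K(S)$ restricts on $K(\oS)$ to the trace over $K(B)$. The latter maps $\oS$ into $B$, since $B$ is normal.

(ii) The two finiteness statements hold because $\oS$ is finite over $B$ and $S$ is finite over $B[v_1,\dots,v_{r-\ell}]$. Hence $S'$ has dimension $r$. As it is generated by $r$ elements of degree $1$, these are algebraically independent.
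\end{proof}

We next place the two polynomial algebras $S$ and $S'$ in a single complex.

\begin{lemma}\label{average}
There are $W$, $\cL$ and $\cC$ as in Subsection \ref{s21}, with $C\subset D$, such that:

{\rm (i)} both $P=S$ and $P=S'$ satisfy the hypotheses of Subsection \ref{s21};

{\rm (ii)} the complex $\cC$ has a graded $B$-linear endomorphism $\rho$ which is the identity on $S$ and maps $\oS$ into $B$.
\end{lemma}

\begin{proof}
Set $V:=\Proj C$ and $\PP:=\Proj S$, so that $V\to\PP$ is finite and surjective. Let $E$ be a Galois closure of $\kk(V)/\kk(\PP)$, with group $\Gamma$. The normalization of $V$ in $E$ is also the normalization of $\PP$ in $E$, so $\Gamma$ acts on it. Let $W$ be an equivariant projective resolution of it, given by (R).

Let $\cL$ be the pullback of $\cO_V(1)$ to $W$. Then $C\subset D$. By Lemma \ref{two}(ii), neither the elements of $S_1$ nor those of $S'_1$ have a common zero on $V$. This gives (i).

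The bundle $\cL$ is also the pullback of $\cO_\PP(1)$ by the $\Gamma$-invariant map $W\to\PP$. So $\Gamma$ acts on $\cL$ and fixes $S\subset D$ pointwise. Every $\Gamma$-orbit in $W$ lies in an affine open set, and hence in a $\Gamma$-stable one. Form $\cC$ from a finite cover by such sets. Then $\Gamma$ acts $S$-linearly on $\cC$, and we set
$$\rho:=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma.$$
For a nonzero $u\in S_1$ we have $K(S)=\kk(\PP)(u)$, $K(C)=\kk(V)(u)$ and $D\subset E(u)$. The extension $E(u)/K(S)$ is Galois with group $\Gamma$. So on $C$ the map $\rho$ is the trace of $K(C)/K(S)$ divided by the degree. Lemma \ref{two}(i) now gives $\rho(\oS)\subset B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
Suppose that $T(S)\oplus T(\oS)\neq0$, and let $d$ be the lowest degree in which it is nonzero. By Lemma \ref{two}(ii), $T(S')=T(\oS)\otimes_\kk\kk[v_1,\dots,v_{r-\ell}]$. Hence $T(S')_{<d}=0$ and $T(S')_d=T(\oS)_d$. Corollary \ref{lowest}, applied to $S$ and to $S'$, shows that both maps
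$$T(S)_d\longrightarrow T(\cC)_d\longleftarrow T(\oS)_d$$
are bijective. By the first, $\rho$ acts on $T(\cC)_d$ as the identity. By the second, it acts as zero, since $\rho|_{\oS}$ factors through $B$ and $T(B)=0$. So all three spaces vanish, contrary to the choice of $d$.

Thus $T(S)=0$, and $S$ is a free $B$-module. If $F$ is the minimal resolution of $\kk$ over $B$, then $F\otimes_BS$ is a minimal resolution of $\kk\otimes_BS$ over $S$. So $F$ is finite, by Hilbert's syzygy theorem. By Serre's criterion, $B$ is regular at its graded maximal ideal. It is therefore generated by $\ell$ homogeneous elements, and is a polynomial algebra.

Finally, let $s\in S$ be algebraic over $A$. Then $s\in K(B)$, say $s=b/b'$ with $b,b'\in B$. By faithful flatness, $b\in b'S\cap B=b'B$. Hence $s\in B$.
\end{proof}

\section{Pencils of nilpotent elements}\label{s3}

In this section we bound the dimension of the variety
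$$\cN_e:=\{x\in\g\mid e+tx\in\cN\text{ for all }t\in\kk\}.$$

\subsection{}
Let $\cB$ be the variety of Borel subalgebras of $\g$. Its tangent space at $\bb$ is $\g/\bb$, and the Killing form pairs this space with the nilradical $\bb^\perp$ of $\bb$. Each adjoint orbit $O$ carries the nondegenerate $2$-form $\omega_O$ given at $x\in O$ by
$$\omega_O([u,x],[v,x])=\langle x,[u,v]\rangle.$$

\begin{defi}
Let $M$ be a smooth variety and let $x\colon M\to\cN$ be a morphism. A \emph{flag} for $x$ is a morphism $\beta\colon M\to\cB$ such that $x(y)\in\beta(y)^\perp$ for all $y\in M$. Given a flag, we define a regular $1$-form on $M$ by $\theta_x:=\langle x,\dd\beta\rangle$.
\end{defi}

\begin{lemma}\label{theta}
Suppose that $x$ has a flag.

{\rm (i)} The form $\theta_x$ does not depend on the flag.

{\rm (ii)} If $x(M)$ lies in an orbit $O$, then $\dd\theta_x=-x^*\omega_O$.
\end{lemma}

\begin{proof}
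(i) We may assume that $M$ is irreducible. Let $\beta$ and $\beta'$ be two flags. By the Bruhat decomposition, $G$ has finitely many orbits in $\cB\times\cB$. So $(\beta,\beta')$ maps a dense open subset of $M$ into a single orbit. If $\xi$ is a tangent vector at a point $y$ of this subset, then $\dd\beta(\xi)$ and $\dd\beta'(\xi)$ are the classes of one and the same $u\in\g$. Both forms take the value $\langle x(y),u\rangle$ on $\xi$.

(ii) Fix $x_0\in O$ and $\bb_0\in\cB$ with $x_0\in\bb_0^\perp$. The orbit map $o\colon G\to O$, $g\mapsto g.x_0$, has the flag $g\mapsto g.\bb_0$, and $\theta_o$ is the left invariant form $u\mapsto\langle x_0,u\rangle$. By the Maurer--Cartan equation,
$$\dd\theta_o(u,v)=-\langle x_0,[u,v]\rangle=-o^*\omega_O(u,v)$$
for left invariant vector fields $u,v$. So the assertion holds for $o$.

In general, the projection $M\times_OG\to M$ is smooth and surjective. By (i), the forms $\theta_x$ and $\theta_o$ have the same pullback to $M\times_OG$. Hence the pullback of $\dd\theta_x+x^*\omega_O$ is zero, and so is this form.
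\end{proof}

\subsection{}
The \emph{nilpotent bicone} is the variety of pairs in $\g\times\g$ whose linear span lies in $\cN$. Denote by $a$ and $b$ its two projections to $\cN$.

\begin{lemma}\label{additive}
Every irreducible locally closed subvariety of the nilpotent bicone has a smooth dense open subset $Y$ on which $a$, $b$ and $a+b$ have flags and
$$\theta_{a+b}=\theta_a+\theta_b.$$
\end{lemma}

\begin{proof}
Start with the smooth locus $Y$, and let $K=\kk(Y)(t)$ be the function field of $Y\times\PP^1$. The element $x:=a+tb$ of $\g\otimes_\kk K$ is nilpotent. Fix $\bb_0\in\cB$. Since $\cB$ is projective, the $K$-morphism
$$\mathbb A^1_K\longrightarrow\cB_K,\qquad z\longmapsto\exp(z\ad x).\bb_0$$
extends to $\PP^1_K$. Its value at $\infty$ is a $K$-point fixed by the group $\exp(z\ad x)$. This Borel subalgebra is normalized by $x$, so it contains $x$. Being nilpotent, $x$ lies in its nilradical.

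This $K$-point is a rational map $\beta$ from $Y\times\PP^1$ to $\cB$. Its indeterminacy locus has codimension at least $2$, so it does not dominate $Y$. After shrinking $Y$, the map $\beta$ is a morphism. By density, $\beta(\cdot,(s:t))$ is then a flag for $sa+tb$, for every $(s,t)\in\kk^2\setminus\{0\}$.

Fix $y\in Y$ and $\xi\in T_yY$. The function
$$(s,t)\longmapsto\theta_{sa+tb}(\xi)=\bigl\langle sa(y)+tb(y),\ \dd_{(y,(s:t))}\beta(\xi,0)\bigr\rangle$$
is regular on $\kk^2\setminus\{0\}$ and homogeneous of degree $1$. Hence it is linear. Comparing its values at $(1,0)$, $(0,1)$ and $(1,1)$ gives the identity.
\end{proof}

\begin{prop}\label{pencil}
The codimension of $\cN_e$ in $\g$ is at least $\ell+\frac12\dim G.e$.
\end{prop}

\begin{proof}
Set $O_1:=G.e$. As $\cN$ is a closed cone, the fiber of $a$ at $e$ is $\{e\}\times\cN_e$. By equivariance, $a^{-1}(O_1)$ has an irreducible component of dimension $\dim O_1+\dim\cN_e$. Take $Y$ in this component as in Lemma \ref{additive}. Since $\cN$ has finitely many orbits, we may shrink $Y$ so that $b$ and $a+b$ map it into single orbits $O_2$ and $O_3$. The map
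$$(a,b,a+b)\colon Y\longrightarrow O_1\times O_2\times O_3$$
is an immersion. By Lemmas \ref{theta}(ii) and \ref{additive}, it pulls the nondegenerate form $\omega_{O_1}+\omega_{O_2}-\omega_{O_3}$ back to $-\dd(\theta_a+\theta_b-\theta_{a+b})=0$. So $Y$ is isotropic, and
$$\dim O_1+\dim\cN_e\leqslant\tfrac12(\dim O_1+\dim O_2+\dim O_3)\leqslant\tfrac12\dim O_1+\dim\g-\ell.\qedhere$$
\end{proof}

\section{Initial components and proof of Theorem \ref{main}}\label{s4}

Fix homogeneous generators $q_1,\dots,q_\ell$ of $\Sy(\g)^\g$, with $d_i=\deg q_i$ and $\delta_i=\deg\ie q_i$. The two lemmas of this section are essentially contained in \cite[Proposition 0.1 and Theorem 2.1]{PPY}. We include direct proofs, which do not presuppose the value of the index of $\g^e$.

\subsection{}
We have $\g=[\g,e]\oplus\g^f$ and $\g^e=[\g,e]^\perp$. So the inclusion $\Sy(\g^e)\subset\Sy(\g)=\kk[\g]$ extends each polynomial on $\g^f$ to a polynomial on $\g$ that is constant along $[\g,e]$. In this way we regard the $\ie q_i$ as functions on $\g$.

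\begin{lemma}\label{taylor}
The polynomial $\ie q_i$ is the lowest homogeneous component of the function $x\mapsto q_i(e+x)$ on $\g$. In particular, it belongs to $\Sy(\g^e)^{\g^e}$.
\end{lemma}

\begin{proof}
Let $p$ be this lowest component. It is invariant under the stabilizer of $e$ in $G$. As formal series in $(u,y)\in\g\times\g^f$,
$$q_i(e+y)=q_i\bigl(\exp(\ad u)(e+y)\bigr)=q_i\bigl(e+[u,e]+y+\text{terms of order}\geqslant2\bigr).$$
The linear map $(u,y)\mapsto[u,e]+y$ is onto $\g$. So $p([u,e]+y)$ is a nonzero polynomial, and it is the lowest component of the right-hand side. Hence $p([u,e]+y)=\ie q_i(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
Let $c$ be the codimension in question. It is also the codimension in $\g$ of the nullvariety $Z\subset\g$ of the $\ie q_i$. By Lemma \ref{taylor},
\begin{equation}\label{expansion}
q_i(e+tx)=t^{\delta_i}\,\ie q_i(x)+\sum_{\delta_i<j\leqslant d_i}t^j\,q_{i,j}(x),
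\end{equation}
with $q_{i,j}$ homogeneous of degree $j$. Here $\delta_i\geqslant1$, since $q_i(e)=0$. Thus $\cN_e$ is cut out in the cone $Z$ by the $\sum_i(d_i-\delta_i)$ homogeneous equations $q_{i,j}=0$. Proposition \ref{pencil}, Krull's height theorem and (K) give
$$\ell+\tfrac12(\dim\g-r)\leqslant\operatorname{codim}_\g\cN_e\leqslant c+\sum_i(d_i-\delta_i)=c+\tfrac12(\dim\g+\ell)-\sum_i\delta_i.$$
This is the required inequality.
\end{proof}

\subsection{}
Set $n:=\frac12(\dim\g-\ell)$. For $x\in\g$, define $\pi_x\in\bigwedge^2\g^*$ by $\pi_x(u,v):=\langle x,[u,v]\rangle$. Its kernel is $\g^x$. We view differentials of functions on $\g$ as elements of $\g$, and we let $*\colon\bigwedge^\ell\g\to\bigwedge^{2n}\g^*$ be the contraction with a volume form.

By (K), for regular $x$ both $\pi_x^n$ and $*(\dd_xq_1\wedge\dots\wedge\dd_xq_\ell)$ are nonzero volume forms on $\g/\g^x$. Their ratio is an invertible function outside a set of codimension at least $2$, so it is constant. After rescaling the volume form, we obtain the classical identity
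\begin{equation}\label{kostant}
\pi_x^n=*(\dd_xq_1\wedge\dots\wedge\dd_xq_\ell)\qquad\text{for all }x\in\g.
\end{equation}

\begin{lemma}\label{degrees}
Assume that $\ie q_1,\dots,\ie q_\ell$ are algebraically independent, and let $A$ be the algebra they generate.

{\rm (i)} We have $\delta_1+\dots+\delta_\ell\geqslant\frac12(r+\ell)$.

{\rm (ii)} If equality holds, then $\Sy(\g^e)^{\g^e}$ is the set of elements of $\Sy(\g^e)$ that are algebraic over $A$.
\end{lemma}

\begin{proof}
(i) We evaluate \eqref{kostant} at $e+tx$ and expand in increasing powers of $t$. The form $\pi_e$ has rank $2m:=\dim\g-r$. So $\pi_e^{m+1}=0$, and the left-hand side is
$$(\pi_e+t\pi_x)^n=t^{n-m}\binom nm\,\pi_e^m\wedge\pi_x^{n-m}+\cdots.$$
Differentiating \eqref{expansion} with respect to $x$, we find that the right-hand side is
$$t^{\sum_i(\delta_i-1)}\,{*}\bigl(\dd_x\ie q_1\wedge\dots\wedge\dd_x\ie q_\ell\bigr)+\cdots.$$
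By the Jacobian criterion, this last coefficient is nonzero for general $x$. Hence $\sum_i(\delta_i-1)\geqslant n-m=\frac12(r-\ell)$.

(ii) In the case of equality, the same comparison gives $\pi_e^m\wedge\pi_x^{n-m}\neq0$ for general $x$. Since $\pi_e^m$ is a volume form on $\g/\g^e$, the restriction of $\pi_x$ to $\g^e$ has rank at least $2(n-m)=r-\ell$. So its kernel has dimension at most $\ell$. This kernel contains $\dd_xp$ for every $p\in\Sy(\g^e)^{\g^e}$, because $\dd_xp\in\g^e$ and
$$\pi_x(u,\dd_xp)=(u.p)(x)=0\qquad\text{for all }u\in\g^e.$$
Therefore $\dd p\wedge\dd\,\ie q_1\wedge\dots\wedge\dd\,\ie q_\ell=0$, and $p$ is algebraic over $A$.

Conversely, $\g^e$ acts by derivations that vanish on $A$. In characteristic zero, such derivations vanish on every element algebraic over $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be the codimension in $\g^f$ of the nullvariety of the $\ie q_i$. By Krull's height theorem, Theorem \ref{codim} and Lemma \ref{degrees}(i),
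$$\ell\geqslant c\geqslant\ell+\sum_i\delta_i-\tfrac12(r+\ell)\geqslant\ell.$$
So $c=\ell$ and $\sum_i\delta_i=\frac12(r+\ell)$. The $\ie q_i$ are homogeneous and, by Lemma \ref{taylor}, invariant. Hence $e$ is good. They form a regular sequence because $\Sy(\g^e)$ is Cohen--Macaulay. This proves (i).

Now apply Theorem \ref{closure} with $S=\Sy(\g^e)$ and $p_i=\ie q_i$. The algebra $B$ consists of the elements of $S$ that are algebraic over $A$, so it equals $\Sy(\g^e)^{\g^e}$ by Lemma \ref{degrees}(ii). This proves (ii).
\end{proof}

\section{A consequence and an example}\label{s5}

\subsection{}
The coefficients in \eqref{expansion} generate the Mishchenko--Fomenko subalgebra of $\Sy(\g)$ attached to $e$. The proof above yields the following strengthening of Theorem \ref{main}(i). For regular $e$ it is due to Moreau \cite{Mo}.

\begin{coro}
Under the hypothesis of Theorem \ref{main}, the polynomials $\ie q_i$ and $q_{i,j}$, for $1\leqslant i\leqslant\ell$ and $\delta_i<j\leqslant d_i$, together form a regular sequence in $\Sy(\g)$.
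\end{coro}

\begin{proof}
Since $\sum_i\delta_i=\frac12(r+\ell)$, there are $\ell+\frac12\dim G.e$ of them. They are homogeneous and their nullvariety is $\cN_e$, so Proposition \ref{pencil} applies.
\end{proof}

\subsection{}
The restrictions of the $q_i$ to $e+\g^f$ are quasi-homogeneous and define a reduced complete intersection. One might hope to derive Theorem \ref{main}(i) from these facts alone, by degenerating to the initial components. This is not possible.

\begin{example}
In $\kk[x,y,z,w]$, give $x$ weight $2$ and the other variables weight $1$. The polynomials $x+z^2$ and $xy+w^3$ are quasi-homogeneous and generate a prime ideal of height $2$. Their initial components for the standard grading are $x$ and $xy$. These are algebraically independent, but they do not form a regular sequence.
\end{example}

In this example, the algebra $\kk[x+tz^2,\,xy+tw^3]$ has the four properties listed in \cite[\S1.4]{CM3}. Those properties therefore do not suffice by themselves, and some further information about $\g$ is required. In the present proof it is supplied by Proposition \ref{pencil}.

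\end{document}
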